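\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\Pf}{\operatorname{Pf}}
\newcommand{\sd}{\mathbin{\triangle}}

\begin{document}

\title{Soliton numbers for the DKP equation and halving lines}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We count the asymptotic line solitons of the pfaffian solutions to the DKP equation. Such a solution is given by an $M\times M$ skew-symmetric matrix $B$. For $M=4N$ and an anti-diagonal $B$, Kodama and Maruno found that the number of D-solitons can be anything from $N$ to $2N-1$. We prove that the exact range is from $N$ to $h(2N)$, the largest number of halving lines of $2N$ points in the plane. Regular solutions can therefore have $Me^{c\sqrt{\log M}}$ solitons. Our main theorem shows that halving lines also control the solitons of an arbitrary $B$. Their number is at most $M^{4/3}(\log M)^{O(1)}$, and its maximum is $M^{1+o(1)}$ if and only if $h(m)=m^{1+o(1)}$, a bound recently announced by Gu.
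\end{abstract}

\maketitle

\section{Introduction}
The DKP equation is the bilinear system
\begin{equation}\label{dkp}
\left\{
\begin{array}{l}
(-4D_xD_t+D_x^4+3D_y^2)\,\tau_n\cdot\tau_n=24\tau_{n-1}\tau_{n+1},\\[1mm]
(2D_t+D_x^3\mp 3D_xD_y)\,\tau_{n\pm 1}\cdot\tau_n=0,
\end{array}\right.\qquad n=1,2,\ldots,
\end{equation}
with $\tau_0=1$. We ask how many line solitons the function $u=2(\ln\tau_n)_{xx}$ can contain.

\begin{Remark}
The system goes back to Jimbo and Miwa \cite{JM}. It is also known as the coupled KP equation \cite{HO} and as the Pfaff lattice \cite{AHM}. Its soliton interactions are studied in \cite{IWS,KM,TKWMK}. For the regularity of the related BKP solitons, see \cite{HHL}.
\end{Remark}

Fix real parameters $\mathbf p=(p_1,\ldots,p_M)$ with $p_1<\cdots<p_M$, and a real skew-symmetric $M\times M$ matrix $B$. Put $\theta_i=p_ix+p_i^2y+p_i^3t+\theta_i^0$, and let $\mathcal E_n$ be the $2n\times M$ matrix with entries $p_j^{i-1}e^{\theta_j}$. The functions $\tau_n=\Pf(\mathcal E_nB\mathcal E_n^T)$ solve (\ref{dkp}) \cite{HO,KM}. The minor summation formula \cite{IW} gives
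\begin{equation}\label{tau}
\tau_n=\sum_{|I|=2n}\Pf(B_I)\,\Delta_I\,e^{\theta_I},\qquad
\Delta_I=\prod_{i<j\text{ in }I}(p_j-p_i)>0,\qquad \theta_I=\sum_{i\in I}\theta_i,
\end{equation}
where $B_I$ is the principal submatrix indexed by $I\subset\{1,\ldots,M\}$. A line soliton lies where two terms $I,I'$ balance and dominate the rest. It is an \emph{A-soliton} $[i:j]$ if $I'$ is obtained from $I$ by trading one index for another, and a \emph{D-soliton} $[i,j:k,l]$ if two indices are traded for two others.

A regular KP soliton solution with $M$ phases has at most $M$ asymptotic solitons, those for $y\to\infty$ and $y\to-\infty$ taken together \cite{BC,KW}. Kodama and Maruno \cite{KM} discovered that the DKP equation is less rigid. They took $M=4N$, $n=N$, and a matrix $B$ with exactly one nonzero entry in each row. We call such a $B$ a \emph{pairing matrix}. Each of its solitons is a D-soliton which extends to both $y\to\pm\infty$. For $N=2$ they listed $33$ pairings that give a sign-definite $\tau_2$, and showed that there are two or three solitons. For the anti-diagonal pairing they stated that every number from $N$ to $2N-1$ occurs, and demonstrated this for $N=4$.

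It turns out that $2N-1$ is not the maximum. Given $2N$ points in the plane, no three collinear, a \emph{halving line} passes through two of them and has $N-1$ of them on each side. Let $h(2N)$ be the largest possible number of halving lines. By theorems of T\'oth \cite{Toth} and Dey \cite{Dey}, there are constants $c,C>0$ such that
\begin{equation}\label{hbounds}
m\,e^{c\sqrt{\log m}}\le h(m)\le C\,m^{4/3}
\end{equation}
for large even $m$. In a preprint of December 2026, Gu \cite{Gu} announced $h(m)\le m^{1+o(1)}$; see also the account in \cite{HL}.

Section \ref{dominant} expresses the number of solitons through a Newton polygon. In Section \ref{Dsol} we prove that the anti-diagonal pairing has exactly the soliton numbers $N,\ldots,h(2N)$, and that no pairing leaves this range. We also extend the list of $33$ pairings to all $N$, a question left open in \cite{KM}. Section \ref{Asol} shows that, for every $B$, at most $M$ of the asymptotic solitons are A-solitons. Section \ref{general} contains the main theorem. Let $S(M)$ be the largest number of asymptotic solitons, over all $B$, $n$ and generic $\mathbf p$, and put
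\[
\gamma(M)=\max_{1\le N\le M}h(2N)/N .
\]
We prove that, with an absolute constant $C$,
\[
2h\bigl(2\lfloor M/4\rfloor\bigr)\le S(M)\le \bigl(C\gamma(M)\bigr)^d\,M^{1+1/d}\qquad\text{for all }d=1,2,\ldots,
\]
and that $S(M)\le M^{4/3}(\log M)^{O(1)}$. These statements do not depend on \cite{Gu}. Combined with it, they give $S(M)=M^{1+o(1)}$, although $S(M)/M\to\infty$. We know of no earlier upper bound for $S(M)$ beyond the $O(M^4)$ possible labels of a soliton.

Reading solitons from a level in an arrangement of lines is the method of \cite{BK,KM}, and Section \ref{Dsol} builds on it. For a general $B$, the pairs of indices are regrouped as the direction in the $x$-$y$ plane varies, so there is no fixed arrangement to which it applies. Our main step, Lemma \ref{approx}, shows that a fixed arrangement is still a good approximation over any range of directions with few A-solitons and few comparable events. The special form of the phases matters here. For a matroid on $M$ elements whose weights are arbitrary linear functions of a parameter, the optimal basis can change on the order of $M^{4/3}$ times \cite{Epp}.

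\section{Dominant exponentials of the $\tau$-functions}\label{dominant}
For $I\subset\{1,\ldots,M\}$, put $v_I=\sum_{i\in I}(p_i,p_i^2)\in\mathbb R^2$.

\begin{Definition}
The parameters $\mathbf p$ are \emph{generic} if the points $v_I$ have distinct first coordinates and no three of them are collinear.
\end{Definition}

This excludes only a proper algebraic subset. Indeed, for three distinct sets, let $\xi,\xi'$ be the differences of two of their indicator vectors from the third. These vectors are not proportional, so the collinearity determinant $\sum_{i,j}(\xi_i\xi'_j-\xi'_i\xi_j)p_ip_j^2$ is a nonzero polynomial. From now on $\mathbf p$ is generic.

Let $\mathcal F_B=\{I:\Pf(B_I)\ne0\}$, where $\Pf(B_\emptyset)=1$. The \emph{Newton polygon} of $\tau_n$ is the convex hull of the $v_I$ with $I\in\mathcal F_B$ and $|I|=2n$. A segment is regarded as having two edges. Each edge contains exactly two exponents $v_I,v_{I'}$. Far out in the direction of its outer normal, these two terms dominate (\ref{tau}). If their coefficients have the same sign, then
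\[
u\sim\frac{\kappa^2}{2}\operatorname{sech}^2\frac{\theta_I-\theta_{I'}+\mathrm{const}}{2},\qquad
\kappa=\sum_{i\in I}p_i-\sum_{i\in I'}p_i .
\]
In a direction that is not an outer normal of an edge, one term dominates and $u\to0$. So the \emph{asymptotic solitons} are the edges of the polygon, and $S(M)$ is the largest number of edges. Edges whose coefficients have opposite signs give singular solitons. Our upper bounds count these too, while our lower bounds use positive $\tau$-functions.

Put
\[
w_i(s)=(p_i-s)^2,\qquad w_I(s)=\sum_{i\in I}w_i(s).
\]
For fixed $t$, on the line $x=-2sy$ we have $\theta_I=y\,(w_I(s)-2ns^2)+\mathrm{const}$. Hence the solitons for $y\to\infty$ correspond to the values of $s$ at which the maximizer of $w_I(s)$, among the sets of size $2n$ in $\mathcal F_B$, changes. For $y\to-\infty$ we minimize instead. This is the same as maximizing over the complements, which have size $M-2n$.

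We use only one property of $\mathcal F_B$.

\begin{Definition}
A nonempty family $\mathcal F$ of subsets of a ground set $G$ is an \emph{even delta-matroid} if, for all $I,I'\in\mathcal F$ and $a\in I\sd I'$, there is $b\in I\sd I'$, $b\ne a$, such that both $I\sd\{a,b\}$ and $I'\sd\{a,b\}$ belong to $\mathcal F$. Here $\sd$ is the symmetric difference.
\end{Definition}

It is well known that $\mathcal F_B$ is an even delta-matroid. For sets $J,J'$ of odd size with $J\sd J'=\{i_1<\cdots<i_m\}$, one has \cite{DW}
\[
\sum_{j=1}^m(-1)^j\Pf(B_{J\sd\{i_j\}})\Pf(B_{J'\sd\{i_j\}})=0 .
\]
For $J=I\sd\{a\}$ and $J'=I'\sd\{a\}$, the term with $i_j=a$ is nonzero, so some other term is nonzero.

The complements of the members of an even delta-matroid again form one. So does each \emph{fiber} $\{J\in\mathcal F:J\cap X=I\cap X\}$, where $X\subset G$ and $I\in\mathcal F$. We may delete $X$ from the ground set of such a fiber; this shifts all sizes by the same constant.

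The following facts belong to the standard greedy theory of these families \cite{Bou}. We write $q(I)=\sum_{i\in I}q_i$.

\begin{Lemma}\label{greedy}
Let $\mathcal F$ be an even delta-matroid on $G$, and let $q\in\mathbb R^G$.
\begin{itemize}
\item[(a)] If $I$ and $I'$ both maximize $q$ and $a\in I\sd I'$, then $I\sd\{a,b\}$ maximizes $q$ for some $b\in I\sd I'$, $b\neq a$. In particular $|q_a|=|q_b|$.
\item[(b)] Suppose that the $|q_i|$ are distinct. If each of $I,I'$ maximizes $q$ in its own fiber over $X$, then $|I\sd I'|\le2\,|(I\sd I')\cap X|$.
\end{itemize}
\end{Lemma}
\begin{proof}
Part (a) follows from $q(I\sd\{a,b\})+q(I'\sd\{a,b\})=q(I)+q(I')$.

For (b), replace the $q_a$ with $a\in X$ by numbers of large and distinct absolute values, positive exactly when $a\in I$. Then $I$ is the unique maximizer in $\mathcal F$. For the indices $a\in(I\sd I')\cap X$, one after another, move $q_a$ monotonically to $-q_a$. At the end the maximizer is $I'$.

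During one such motion, the best set containing $a$ and the best set avoiding $a$ are unique by (a), and they do not depend on $q_a$. So the maximizer changes at most once. At that moment only one pair of indices has equal absolute weights, and by (a) the maximizer changes in just these two indices.
\end{proof}

\section{D-solitons generated by pairing matrices}\label{Dsol}
Let $B$ be a $4N\times4N$ pairing matrix, with nonzero entries at the pairs $e_1,\ldots,e_{2N}$. The terms of $\tau_N$ are indexed by the unions of $N$ of these pairs.

\subsection{Sign-definite $\tau$-functions}
Draw the pairs as chords of a circle with $4N$ marked points. The \emph{crossing graph} joins two chords if they cross. We call the pairing \emph{admissible} if the signs of the entries can be chosen so that all the terms of $\tau_N$ have one sign.

\begin{Proposition}\label{signs}
For $N\ge2$, a pairing is admissible if and only if its crossing graph is empty, complete, complete bipartite, or a disjoint union of two complete graphs. The number of admissible pairings is
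\[
\frac1{2N+1}\binom{4N}{2N}+3N(2N-1)+1 .
\]
\end{Proposition}
\begin{proof}
Let $\sigma_{kl}=-1$ if $e_k$ and $e_l$ cross, and $\sigma_{kl}=1$ otherwise. Let $\epsilon_k$ be the sign of the entry above the diagonal at $e_k$. The term belonging to an $N$-set $Z$ of chords has the sign $\prod_{k\in Z}\epsilon_k\prod_{k<l\text{ in }Z}\sigma_{kl}$.

Suppose that these signs agree. Take distinct chords $a,b,c,d$, and $N-2$ further chords. Complete the latter by $\{a,c\}$, $\{a,d\}$, $\{b,c\}$ and $\{b,d\}$, and multiply the four signs. This gives $\sigma_{ac}\sigma_{bc}=\sigma_{ad}\sigma_{bd}$. Hence $\sigma_{ab}\sigma_{ac}\sigma_{bc}$ has one value $\eta$ for all triples. With $\zeta_1=1$ and $\zeta_k=\eta\sigma_{1k}$, we get $\sigma_{kl}=\eta\zeta_k\zeta_l$ for all $k\ne l$. Conversely, if $\sigma$ has this form, the choice $\epsilon_k=\zeta_k^{N-1}$ makes all the signs equal. The graphs of this form are the ones listed.

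Put $m=2N$. The noncrossing pairings are counted by the Catalan number, and exactly one pairing has a complete crossing graph. In the other two cases, color the two classes of chords $0$ and $1$, and let their sizes be $a,b\ge1$ with $a+b=m$.

A complete bipartite graph arises from two families of parallel chords. The colors around the circle then form one of the $m$ rotations of $0^a1^b0^a1^b$. Two complete graphs occupy complementary arcs, and give one of the $2m$ rotations of $0^{2a}1^{2b}$. In both cases the word determines the pairing, and each pairing has two colorings. So these cases contribute $\frac12(m-1)(m+2m)=3N(2N-1)$.
\end{proof}

For $N=2$ the formula gives $14+18+1=33$, as in \cite{KM}.

\subsection{The number of D-solitons}
Let $J_w$ be the pairing matrix with $b_{k,4N+1-k}=1$ for $k=1,\ldots,2N$. Its chords do not cross, so its principal pfaffians are $0$ or $1$, and $\tau_N>0$. In the next theorem, as in \cite{KM}, a soliton which extends to both $y\to\pm\infty$ is counted once.

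\begin{Theorem}\label{pairing}
For a pairing matrix, the D-solitons of $\tau_N$ correspond bijectively to the halving lines of $v_{e_1},\ldots,v_{e_{2N}}$. Their number lies between $N$ and $h(2N)$. For $B=J_w$, every integer in this range occurs for some generic $\mathbf p$.
\end{Theorem}
\begin{proof}
The exponents of $\tau_N$ are the sums of $N$ of the points $v_{e_k}$. A nonzero linear functional is maximized at two such sums exactly when its $N$th and $(N+1)$st largest values on the points coincide. This means that it is constant on a halving line. So a halving line through $v_{e_k},v_{e_l}$ gives two opposite edges, both labeled $[e_k:e_l]$, and there are no other edges.

Turn a line through one of the points by the angle $\pi$. The numbers of points on its two sides are interchanged, so at some moment it is a halving line. Each point thus lies on a halving line, and there are at least $N$ of them.

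Next we show that every number from $N$ to $h(2N)$ is the number of halving lines of some configuration. A convex $2N$-gon has $N$. Deform it to an extremal configuration, keeping the points distinct and letting one triple at a time pass through a collinear position. Let $a,b,c$ be such a triple, with $b$ in the middle. Only the lines $ab,bc,ac$ are affected. None of them is a halving line unless the other points are split into $N-2$ and $N-1$. In that case, $ac$ alone is a halving line when $b$ is displaced toward the smaller part, and $ab,bc$ alone are when $b$ is displaced toward the larger part. So the count changes by at most one at each step.

It remains to realize a given configuration $(a_k,b_k)$, $k=1,\ldots,2N$, with $J_w$. After a rotation, a translation and a renumbering, $b_1>\cdots>b_{2N}>0$. Put
\[
p_k=\varepsilon a_k-\sqrt{b_k-\varepsilon^2a_k^2},\qquad
p_{4N+1-k}=\varepsilon a_k+\sqrt{b_k-\varepsilon^2a_k^2}.
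\]
For small $\varepsilon>0$ these parameters are increasing, and $v_{e_k}=(2\varepsilon a_k,2b_k)$. This is an invertible linear image of the configuration, so it has the same halving pairs. A small perturbation makes $\mathbf p$ generic and preserves them.
\end{proof}

A regular $(2N-1)$-gon with its center has $2N-1$ halving lines. So the theorem proves the range stated in \cite{KM} for every $N$. By (\ref{hbounds}), the true maximum grows faster than any multiple of $N$.

\begin{Example}
The value $2N-1$ is exceeded already for $N=3$. Take $B=J_w$ and
\[
\mathbf p=(-49,-42,-37,-28,-26,-6,14,16,32,33,42,51).
\]
The points $\frac12v_{e_k}$, where $e_k=\{k,13-k\}$, are
\[
(1,2501),\ (0,1764),\ (-2,1229),\ (2,904),\ (-5,466),\ (4,116).
\]
The pairs of points numbered $12$, $23$, $24$, $34$, $35$ and $46$ span halving lines. Every generic parameter near $\mathbf p$ therefore gives the six D-solitons $[1,12:2,11]$, $[2,11:3,10]$, $[2,11:4,9]$, $[3,10:4,9]$, $[3,10:5,8]$ and $[4,9:6,7]$.
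\end{Example}

\section{The number of A-solitons}\label{Asol}
Let $\mathcal F$ be an even delta-matroid on $G\subset\{1,\ldots,M\}$. We treat all sizes at once by a Lagrange multiplier. To a point $Q=(s,\rho)\in\mathbb R^2$ we attach the weights
\[
q_i=w_i(s)-\tfrac12\rho|\rho| .
\]
For a pair $e=\{a,b\}$, the equality $|q_a|=|q_b|$ holds on two \emph{walls}. They are the \emph{vertical wall} $s=(p_a+p_b)/2$ and the \emph{curved wall} $\rho=\rho_e(s):=\sqrt{w_e(s)}$. Distinct walls meet at most once, because the sums $p_a+p_b$ are distinct and $w_e-w_f$ is affine. Off the walls, $q$ has a unique maximizer $I(Q)\in\mathcal F$.

An index $i$ is \emph{left} or \emph{right} at $s$ if $p_i<s$ or $p_i>s$, respectively. The \emph{type} of a pair is the number of its left indices. We have three rules.
\begin{itemize}
\item[(W1)] Whether $a\in I(Q)$ can change only across a wall of a pair containing $a$. When a single wall, of the pair $e$, is crossed, $I(Q)$ either stays the same or becomes $I(Q)\sd e$. We call the second event a \emph{move}.
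\item[(W2)] In a move across a vertical wall from left to right, the left index enters and the right index leaves. In a move across a curved wall from above to below, both indices enter. From below to above, both leave.
\item[(W3)] The slope of a curved wall is less than $-1$ for type $0$, lies in $(-1,1)$ for type $1$, and is greater than $1$ for type $2$.
\end{itemize}
Rule (W1) follows from Lemma \ref{greedy}(a). Rule (W2) says that the new set is better than the old one after the crossing. Rule (W3) follows from $\rho_e'=((s-p_a)+(s-p_b))/\rho_e$.

We call $s$ \emph{regular} if it is not a $p_i$, and is not the abscissa of a vertical wall or of an intersection of walls. Only finitely many values are excluded. For regular $s$, let $\rho$ decrease from $\infty$ to $-\infty$. Then $I(s,\rho)$ grows by two indices at a time, from the smallest size in $\mathcal F$ to the largest. Its value of size $k$, written $I_k(s)$, is the maximizer of $w_I(s)$ among the sets of that size. Thus
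\begin{equation}\label{nested}
I_k(s)\subset I_{k+2}(s),
\end{equation}
and $I_k$ is constant on each interval of regular values. We always take $k$ of the same parity as the sizes in $\mathcal F$. If $k$ is outside their range, $I_k$ means the nearest member of the chain. A point $Q$ off the walls, over a regular $s$, has \emph{level} $k$ if $I(Q)=I_k(s)$.

Let $l(Q)$ and $r(Q)$ be the numbers of left and right indices in $I(Q)$, and put $\phi=l-r$. Let $l_k(s)$ be the value of $l$ at level $k$.

\begin{Proposition}\label{Abound}
Each function $l_k(s)$ is nondecreasing. For every $B$, each asymptotic soliton of $\tau_n$ is an A-soliton or a D-soliton. There are at most $2n$ A-solitons for $y\to\infty$, and at most $M-2n$ for $y\to-\infty$.
\end{Proposition}

The proof rests on the following lemma. Here and below, we move the ends of a path slightly, when needed, so that it avoids the finitely many points where a curved wall meets another wall or a line $s=p_i$.

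\begin{Lemma}\label{cones}
Traverse a straight segment in the $(s,\rho)$-plane from left to right.
\begin{itemize}
\item[(a)] If its slope is at most $-1$, no left index leaves, and $l$ is nondecreasing.
\item[(b)] If its slope is in $[-1,1]$, then $\phi$ is nondecreasing. Every move raises $\phi$ by $2$, except a move across a curved wall of type $1$.
\item[(c)] If its slope is at least $1$, no right index enters, and $r$ is nonincreasing.
\end{itemize}
\end{Lemma}
\begin{proof}
A move across a vertical wall raises $l$ by one and lowers $r$ by one. So does passing $s=p_i$ with $i\in I(Q)$. For curved walls we use (W2) and (W3). In case (a), pairs of types $1$ and $2$ can only enter. In case (b), pairs of type $2$ can only enter, pairs of type $0$ can only leave, and pairs of type $1$ do not affect $\phi$. In case (c), pairs of types $0$ and $1$ can only leave.
\end{proof}

\begin{proof}[Proof of Proposition \ref{Abound}]
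Join two points of level $k$ by a segment. The sum $l+r$ is the same at both ends, so each case of Lemma \ref{cones} shows that $l$ does not decrease.

Suppose that $I_k$ changes from $I$ to $I'$ at $s^*$. Points of level $k$ can be chosen with bounded $\rho$ as $s\uparrow s^*$. So $I$ is a maximizer at some point $(s^*,\rho)$. The set $I'$ has the same size and weight, and is a maximizer there too. By repeated use of Lemma \ref{greedy}(a), $I\sd I'$ splits into pairs $e$ with $q(I\sd e)=q(I)$.

Suppose that toggling a proper nonempty subfamily of these pairs preserved the size. We would get a third set $J$ with $|J|=|I|$ and $w_J(s^*)=w_I(s^*)$, so $v_I,v_{I'},v_J$ would be collinear. This is excluded. Each pair changes the size by $0$ or $\pm2$. Hence there is either a single pair, giving an A-soliton, or one entering and one leaving pair, giving a D-soliton.

An A-soliton replaces a right index by a left one, and so raises $l_k$. Since $0\le l_k\le k$, this happens at most $k$ times. Apply this to $\mathcal F_B$ with $k=2n$, and to the complements with $k=M-2n$.
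\end{proof}

\section{Solitons generated by arbitrary $B$-matrices}\label{general}
We now bound the number of all the solitons.

\begin{Theorem}\label{main}
There are absolute constants $C,c$ such that, for all $M\ge4$ and all integers $d\ge1$,
\begin{equation}\label{transfer}
2h\bigl(2\lfloor M/4\rfloor\bigr)\le S(M)\le\bigl(C\gamma(M)\bigr)^dM^{1+1/d}
\end{equation}
and
\begin{equation}\label{fourthirds}
S(M)\le CM^{4/3}(\log M)^c .
\end{equation}
The lower bound is realized by a positive $\tau$-function.
\end{Theorem}

We need four lemmas. The first two compare $\mathcal F$ with a fixed pairing, the third concerns a fixed pairing, and the last one relates different scales.

\subsection{Approximation by a pairing}
We call $[s_0,s_1]$ \emph{clear} if its ends are regular and it contains no $p_i$ with $i\in G$. Over a clear interval, the sets $L$ and $R$ of left and right indices are fixed. Two indices on the same side have no vertical wall there, so the order of their weights is fixed. Consequently:
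\begin{itemize}
\item[(W4)] Over a clear interval, the curved walls of two pairs of the same type with a common index are disjoint.
\end{itemize}

Given $K\subset G$ and a family $\Pi$ of disjoint pairs in $G\setminus K$, let $J(Q)$ be the union of $K$ and the pairs of $\Pi$ whose curved walls pass above $Q$. Let $J_j(s)$ be the union of $K$ and the $j$ pairs of $\Pi$ with the largest $w_e(s)$. If $j<0$ or $j>|\Pi|$, we read it as $0$ or $|\Pi|$. Each $J(s,\rho)$ is one of the $J_j(s)$.

\begin{Lemma}\label{approx}
Let $[s_0,s_1]$ be clear, let $k$ be a size occurring in $\mathcal F$, and suppose that $l_k(s_1)-l_k(s_0)\le\alpha$. Then there are $K$ and $\Pi$ such that, for every regular $s\in[s_0,s_1]$,
\[
\min_j|I_k(s)\sd J_j(s)|\le28\alpha .
\]
\end{Lemma}
\begin{proof}
Choose points $P_0,P_1$ of level $k$ over $s_0,s_1$, such that the slope of $P_0P_1$ is not $\pm1$. Let $P$ be a point of level $k$ over $s$. We may change $s$ slightly without affecting the claim. In particular, we assume $s_0<s<s_1$. By Proposition \ref{Abound},
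\begin{equation}\label{lrange}
l(P_0)\le l(P)\le l(P_1)\le l(P_0)+\alpha .
\end{equation}

\emph{Case 1: the slope is less than $-1$.} Lemma \ref{cones}(a) gives $I(P_0)\cap L\subset I(P_1)\cap L$. One of the segments $P_0P$ and $PP_1$ also has slope less than $-1$. So either $I(P_0)\cap L\subset I(P)\cap L$ or $I(P)\cap L\subset I(P_1)\cap L$. In both cases (\ref{lrange}) yields
\[
|(I(P)\sd I(P_0))\cap L|\le2\alpha .
\]
Let $I^0(Q)$ be the maximizer in the fiber of $I(P_0)$ over $L$. By Lemma \ref{greedy}(b), $|I(P)\sd I^0(P)|\le4\alpha$.

We show that $I^0(Q)$ has the form $J(Q)$ in the strip $s_0\le s\le s_1$. Regard the fiber as a delta-matroid on $R$, and let $b\in R$. By (W4), the walls of the pairs $\{b,b'\}\subset R$ cut the strip into bands lying one above another. The membership of $b$ is constant in each band by (W1), and monotone in $\rho$ by (W2). So $b$ is always present, or never present, or present exactly below one wall $\{b,b'\}$. In the last case, crossing that wall is a move, so $b'$ is present exactly below the same wall. These pairs form $\Pi$, and the indices that are always present form $K$.

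\emph{Case 2: the slope is greater than $1$.} The reflection $(s,p_i)\mapsto(-s,-p_i)$ reduces this to Case 1, since $r(P_0)-r(P_1)\le\alpha$.

\emph{Case 3: the slope is in $(-1,1)$.} Let $\Diamond$ be the parallelogram with sides of slopes $\pm1$, left corner $P_0$ and right corner $P_1$. Lemma \ref{cones}(b) gives
\begin{equation}\label{phirange}
\phi(P_0)\le\phi(Q)\le\phi(P_1)\le\phi(P_0)+2\alpha\qquad(Q\in\Diamond).
\end{equation}

We read the pairing off the left boundary $\Gamma$ of $\Diamond$. Traverse $\Gamma$ from the top corner through $P_0$ to the bottom corner. Call a move \emph{ordinary} if it is across a curved wall of type $1$. By (W3), each such wall meets $\Gamma$ at most once, and in an ordinary move the pair enters. By Lemma \ref{cones}(b) and (\ref{phirange}), each of the two sides in $\Gamma$ has at most $\alpha$ other moves. These involve at most $4\alpha$ indices, which we call \emph{exceptional}, and account for at most $4\alpha$ departures of an index.

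An index enters at most once more often than it leaves. So at most $8\alpha$ ordinary moves involve an exceptional index. Call an index \emph{bad} if it is exceptional or takes part in one of these moves, and \emph{good} otherwise. There are at most $12\alpha$ bad indices.

An index that is not exceptional moves at most once on $\Gamma$. So the remaining ordinary moves form a family $\Pi$ of disjoint pairs of good indices. Put $K=I(P_0)\setminus\bigcup_{e\in\Pi}e$. Then $J(P_0)=I(P_0)$, and on $\Gamma$ the sets $J(Q)$ and $I(Q)$ contain the same good indices.

We claim that, for $Q\in\Diamond$ off the walls and for good indices $a\in L$, $b\in R$,
\begin{equation}\label{onesided}
a\in J(Q)\Rightarrow a\in I(Q),\qquad b\in I(Q)\Rightarrow b\in J(Q).
\end{equation}
By (W4), the curved walls of type $1$ that involve $a$ cut the strip into bands. Through $Q$ there is a graph which stays in one band and has all its slopes in $(-1,1)$. For this take a convex combination of the two bounding walls, a vertical translate if there is only one, or a horizontal line if there is none. Follow the graph to the left until it meets $\Gamma$ at a point $Q'$.

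Suppose $a\in J(Q)$. No wall of $\Pi$ involving $a$ has been crossed, so $a\in J(Q')$, and hence $a\in I(Q')$. On the way from $Q'$ to $Q$, the only walls involving $a$ that we meet are vertical walls and curved walls of type $2$. By (W2) and (W3), $a$ cannot leave at either. So $a\in I(Q)$. For $b$ we use the bands of the type $1$ walls involving $b$. Along the corresponding graph, $b$ meets only vertical walls and walls of type $0$, where it cannot enter. This proves (\ref{onesided}).

Every pair of $\Pi$ has one index on each side. So $|J(Q)\cap L|-|J(Q)\cap R|$ is constantly $\phi(P_0)$. We can therefore compute $\phi(Q)-\phi(P_0)$ as a sum over $I(Q)\sd J(Q)$. By (\ref{onesided}) each good index contributes $+1$, and each bad index contributes at least $-1$. By (\ref{phirange}) the sum is at most $2\alpha$. So at most $14\alpha$ good indices occur, and
\begin{equation}\label{inside}
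|I(Q)\sd J(Q)|\le26\alpha\qquad(Q\in\Diamond).
\end{equation}

If $P\in\Diamond$, we are done. Otherwise let $Q$ be the point of $\Diamond$ over $s$ that is nearest to $P$. We use
\[
|I(Q)|=2l(Q)-\phi(Q)=2r(Q)+\phi(Q).
\]
If $P$ is below $\Diamond$, then $Q$ is on one of the two lower sides. Lemma \ref{cones} gives $l(Q)\ge l(P_0)$ on the first and $r(Q)\ge r(P_1)$ on the second. With (\ref{phirange}), either inequality gives $|I(Q)|\ge k-2\alpha$, while $I(Q)\subset I(P)$. If $P$ is above $\Diamond$, we have $r(Q)\le r(P_0)$ or $l(Q)\le l(P_1)$. Then $|I(Q)|\le k+2\alpha$, while $I(Q)\supset I(P)$. In both cases $|I(P)\sd I(Q)|\le2\alpha$, and (\ref{inside}) completes the proof.
\end{proof}

The next lemma will let us keep $\Pi$ small.

\begin{Lemma}\label{shortcut}
Let $[s_0,s_1]$ be clear, and let $P_0,P_1$ be points off the walls over $s_0,s_1$. After an arbitrarily small vertical shift, they are joined by a graph over $[s_0,s_1]$ with at most $\frac52|I(P_0)\sd I(P_1)|$ moves. If both points are below all curved walls, or both are above all of them, then so is the graph.
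\end{Lemma}
\begin{proof}
Take the graph on which $\rho|\rho|-2s^2$ is an affine function of $s$. Each $w_e(s)-2s^2$ is also affine. So the graph crosses each curved wall at most once, which gives the last assertion. Call $e$ \emph{rising} if its curved wall passes below $P_0$ and above $P_1$, and \emph{falling} in the opposite case. At its curved wall a rising pair can only enter, and a falling pair can only leave.

If $e$ is rising and $f$ is falling, then $\rho_e-\rho_f$ goes from negative to positive. By (W3), the type of $e$ is at least that of $f$. So there is $\beta\in\{0,1,2\}$ such that all rising pairs have type at least $\beta$ and all falling pairs have type at most $\beta$. By (W4), a rising pair and a falling pair of type $\beta$ have no common index.

Put $\chi_i^0=1$ if $i$ is in a rising pair of type $\beta$, $\chi_i^0=-1$ if $i$ is in a falling pair of type $\beta$, and $\chi_i^0=0$ otherwise. Define
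\[
\chi_i=\chi_i^0+4-2\beta\quad(i\in L),\qquad \chi_i=\chi_i^0-2\beta\quad(i\in R).
\]
Then $|\chi_i|\le5$. For a pair $\{a,b\}$ of type $\beta'$ we have $\chi_a+\chi_b=\chi_a^0+\chi_b^0+4(\beta'-\beta)$. This is at least $2$ for a rising pair and at most $-2$ for a falling pair. Also $\chi_a-\chi_b\ge2$ for $a\in L$ and $b\in R$. So every move raises $\chi(I(Q))$ by at least $2$. The total increase is at most $5|I(P_0)\sd I(P_1)|$.
\end{proof}

\subsection{Comparison of scales}
For a fixed family $\Pi$ of $m\le M$ pairs, let $g_j$ be the number of changes of $J_j(s)$ on the real line. The following bounds are standard, and the second is proved by Dey's argument \cite{Dey}. We include the short proofs.

\begin{Lemma}\label{levels}
We have $g_j\le\gamma(M)\,m$. For any $b$ distinct values of $j$, the sum of the $g_j$ is at most $6m^{4/3}b^{2/3}$.
\end{Lemma}
\begin{proof}
Only $0<j<m$ matters. A change of $J_j$ at $s$ corresponds to a segment of slope $2s$ between two of the points $v_e$, $e\in\Pi$, with exactly $j-1$ points above its line. Add $|m-2j|$ points in general position far above or far below. All these lines then become halving lines of $2\max(j,m-j)$ points. This gives the first bound.

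For the second, put a token on each pair in $J_j(s)$. At each change, pass the token from the leaving pair to the entering one. A token travels to the left along segments of increasing slope, so it traces a concave chain. Thus the segments for one $j$ are covered by at most $m$ concave chains. Tokens on the pairs outside $J_j(s)$ cover them likewise by at most $m$ convex chains.

A convex and a concave chain cross at most twice. Hence the $g$ segments belonging to the $b$ values of $j$ have at most $2(bm)^2$ crossings. The crossing lemma \cite{AZ} says that a drawing of a simple graph with $m$ vertices and $g\ge4m$ edges has at least $g^3/(64m^2)$ crossings. So $g<4m$ or $g^3\le128\,b^2m^4$.
\end{proof}

For real $\mu\ge1$, a \emph{$\mu$-interval} of level $k$ is an interval $[s,s']$ with regular ends such that $|I_k(s)\sd I_k(s')|\ge\mu$. Let $T(\mu)$ be the largest number of $\mu$-intervals of a common level with disjoint interiors. Then $T(\mu)=0$ for $\mu>M$, and every $I_k$ changes at most $T(1)$ times. For arrangements of lines and curves, comparing a level with its neighbors is a familiar device \cite{Chan}, and a packing count of a similar kind is used in \cite{Gu}.

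\begin{Lemma}\label{recursion}
There is an absolute constant $C_1\ge1$ such that, for $1\le\mu\le\nu$ and $\lambda=\nu/\mu$,
\[
T(\mu)\le C_1\,\lambda\,\min\{\gamma(M),\lambda^{1/3}\}\,\Bigl(\frac M\mu+T(\nu)\Bigr).
\]
\end{Lemma}
\begin{proof}
We may assume that $\mu\le M$. Since $T(\nu)=T(\lceil\nu\rceil)$, we may also assume that $\nu$ is an integer. Put $\alpha=\lfloor\mu/2000\rfloor$. Fix a size $k$ in $\mathcal F$, and a family of $\mu$-intervals of level $k$ with disjoint interiors.

\emph{Step 1: cutting the line.} We cut the $s$-axis at nonregular values, so that on each open piece:
\begin{itemize}
\item[(i)] $l_k$ increases by at most $\alpha$;
\item[(ii)] there are at most $\alpha$ of the $p_i$;
\item[(iii)] any two values of $I_{k+10\nu}$ differ in fewer than $\nu$ indices, and so do any two values of $I_{k-10\nu}$.
\end{itemize}
For (i), cut where $\lfloor l_k/(\alpha+1)\rfloor$ changes. By Proposition \ref{Abound}, this takes at most $M/(\alpha+1)$ cuts. The same number suffices for (ii). For (iii), scan each of the two levels from left to right, and cut just before the condition first fails. These cuts produce $\nu$-intervals with disjoint interiors, so there are at most $T(\nu)$ for each level.

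The number of cuts and of pieces is therefore $O(M/\mu+T(\nu))$. Each cut lies in at most one of our $\mu$-intervals. It suffices to show that an interval $[s_0,s_1]$ with regular ends, inside one piece, contains $O(\lambda\min\{\gamma(M),\lambda^{1/3}\})$ of them.

\emph{Step 2: making the interval clear.} Let $X$ be the set of indices with $p_i\in[s_0,s_1]$, so that $|X|\le\alpha$. Let $\mathcal F'$ be the fiber of $I_k(s_0)$ over $X$, and mark its quantities with primes. Lemma \ref{greedy}(b) gives $|I(Q)\sd I'(Q)|\le2\alpha$ off the walls. Take $Q$ of level $j$, where $j$ is a size in $\mathcal F$. The size of $I'(Q)$ is within $2\alpha$ of $j$, so (\ref{nested}) gives $|I'(Q)\sd I'_j(s)|\le2\alpha$. Hence
\begin{equation}\label{close}
|I_j(s)\sd I'_j(s)|\le4\alpha .
\end{equation}
This holds for all $j$, because beyond the range of sizes in $\mathcal F$ neither set changes with $j$.

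After $X$ is deleted from the ground set, $[s_0,s_1]$ is clear for $\mathcal F'$. We keep the original numbering of the levels. Since $I'_k(s_0)=I_k(s_0)$, conditions (i) and (\ref{close}) give
\begin{equation}\label{fivealpha}
l'_k(s_1)-l'_k(s_0)\le5\alpha .
\end{equation}

\emph{Step 3: at most $40\nu$ indices vary.} By (iii) and (\ref{close}), the sets $I'_{k+10\nu}(s_0)$ and $I'_{k+10\nu}(s_1)$ differ in at most $\nu+8\alpha\le2\nu$ indices. By Lemma \ref{shortcut}, two points of this level over $s_0,s_1$ are joined by a graph with at most $5\nu$ moves. Along it the size of $I'(Q)$ drops by at most $10\nu$, so it stays at least $k$. (If $k+10\nu$ exceeds all sizes in $\mathcal F'$, take both points below all curved walls. The size is then maximal along the whole graph.)

By (\ref{nested}), each $I'_k(s)$ with $s\in[s_0,s_1]$ is contained in a set $I'(Q)$ on this graph. The union of these sets has at most $k+20\nu$ elements. In the same way, level $k-10\nu$ gives a graph whose sets are contained in the corresponding $I'_k(s)$, and have at least $k-20\nu$ elements in common. So at most $40\nu$ indices change their membership in $I'_k(s)$ on $[s_0,s_1]$.

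Pass to the fiber of $I_k(s_0)$ over all the other indices. This does not change $I'_k$ on the interval. Apply Lemma \ref{approx} to this fiber, using (\ref{fivealpha}). We obtain a family $\Pi$ of at most $20\nu$ pairs and a set $K$, to which we add the fixed indices that are present. With (\ref{close}), for each regular $s\in[s_0,s_1]$ there is $j(s)\in\{0,\ldots,|\Pi|\}$ such that
\[
|I_k(s)\sd J_{j(s)}(s)|\le28\cdot5\alpha+4\alpha=144\alpha .
\]

\emph{Step 4: counting.} Comparing sizes gives $\bigl|2j(s)+|K|-k\bigr|\le144\alpha$, so $|j(s)-j(s_0)|\le144\alpha$. For each of the $2\alpha+1$ integers $j$ with $|j-j(s_0)|\le\alpha$, it follows that
\[
|I_k(s)\sd J_j(s)|\le144\alpha+2\cdot145\alpha\le\mu/4 .
\]
So the values of $J_j$ at the two ends of a $\mu$-interval differ in at least $\mu/2$ indices. One change of $J_j$ affects four indices. Hence $[s_0,s_1]$ contains at most $8g_j/\mu$ of our intervals. By Lemma \ref{levels} and $2\alpha+1>\mu/2000$, one of these $j$ satisfies
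\[
g_j\le\min\bigl\{20\nu\,\gamma(M),\ 6(20\nu)^{4/3}(\mu/2000)^{-1/3}\bigr\}.
\]
This is the bound required in Step 1.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
For the lower bound, apply Theorem \ref{pairing} with $N=\lfloor M/4\rfloor$, and add zero rows and columns to $J_w$. Each halving line gives two edges.

For the upper bounds, we apply the results above to $\mathcal F_B$ and to the family of complements. By Section \ref{dominant}, the number of solitons is at most the sum of the two values of $T(1)$.

To prove (\ref{transfer}), put $\lambda=(2M)^{1/d}$ and $T_i=T(2M/\lambda^i)$ for $0\le i\le d$. Then $T_0=0$, and Lemma \ref{recursion} gives
\[
T_i\le C_1\gamma(M)\,\lambda\,(\lambda^i+T_{i-1}).
\]
By induction, $T_i\le(2C_1\gamma(M))^i\lambda^{i+1}$. Hence $T(1)=T_d\le(2C_1\gamma(M))^d(2M)^{1+1/d}$.

To prove (\ref{fourthirds}), put $z_i=(2M)^{(3/4)^{d-i}}$ for $0\le i\le d$, where $d$ is now the least integer for which $z_0<2$. Then $d=O(\log\log M)$. Let $T_i=T(2M/z_i)$, so that $T_0=0$. Lemma \ref{recursion} with $\lambda=z_i^{1/4}$ gives
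\[
T_i\le C_1z_i^{1/3}(z_i+T_{i-1}).
\]
Since $z_{i-1}^{4/3}=z_i$, induction gives $T_i\le(2C_1)^iz_i^{4/3}$. So $T(1)\le(2C_1)^d(2M)^{4/3}$, and $(2C_1)^d$ is bounded by a fixed power of $\log M$.
\end{proof}

\begin{Corollary}\label{exponent}
For some $c>0$ and all large $M$, there is a regular solution of the DKP equation with $M$ phases and at least $Me^{c\sqrt{\log M}}$ asymptotic solitons. Moreover, $S(M)=M^{1+o(1)}$ if and only if $h(m)=m^{1+o(1)}$.
\end{Corollary}
\begin{proof}
The first claim and the ``only if'' part follow from the lower bounds in (\ref{hbounds}) and (\ref{transfer}). If $h(m)=m^{1+o(1)}$, then $\gamma(M)=M^{o(1)}$. So (\ref{transfer}) gives $S(M)\le M^{1+1/d+o(1)}$ for every fixed $d$.
\end{proof}

\begin{Remark}
With the bound announced in \cite{Gu}, Corollary \ref{exponent} determines the growth exponent: for every $\varepsilon>0$ and all large $M$,
\[
Me^{c\sqrt{\log M}}\le S(M)\le M^{1+\varepsilon}.
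\]
Only this upper bound relies on that preprint. We do not know whether pairing matrices are extremal up to a constant factor, that is, whether $S(4N)=O(h(2N))$.
\end{Remark}

\end{document}
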